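\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\av}[1]{\mathrm{Av}(#1)}

\title{Merges of Permutation Classes\\ and the Finite Basis Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The merge $X\odot Y$ of two permutation classes consists of the
permutations that can be split into a member of $X$ and a member of
$Y$. We solve the finite basis problem for merges of principal
classes: for two or more patterns of length at least two, the merge of
their avoidance classes is finitely based if and only if every pattern
is monotone. We also show that, in contrast with the wreath product,
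the only classes $Y$ such that $X\odot Y$ is finitely based for every
finitely based $X$ are the finite classes and the class of all
permutations.
\end{abstract}

\section{Introduction and Statement of Theorems}

A permutation $\pi$ \emph{involves} $\sigma$, written $\sigma\leq\pi$,
if some subsequence of $\pi$ has its entries in the same relative
order as $\sigma$. Otherwise $\pi$ \emph{avoids} $\sigma$. For
instance, $35142$ involves $231$ through the entries $3,5,1$. A
\emph{permutation class} is a set of permutations closed downwards
under $\leq$; all our classes contain the empty permutation. The
minimal permutations outside a class form its \emph{basis}, and
$\av{B}$ is the class of permutations avoiding every member of $B$. A
class is \emph{principal} if its basis has one element.

Once a class has been constructed from finitely based classes, one
wants to know whether it is finitely based itself. For unions and
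juxtapositions it always is, by Atkinson~\cite{atkinson}. For the
wreath product $X\wr Y$ it need not be, as Atkinson and
Stitt~\cite{atkinson-stitt} showed, but Brignall~\cite{brignall}
proved that it is whenever the pin sequences of $Y$ have bounded
length. Atkinson, Ru\v{s}kuc and Smith~\cite{ars} determined which
principal classes have a finitely based substitution closure. Here we
ask the corresponding questions for merges.

The \emph{merge} $X_1\odot\cdots\odot X_k$ is the class of
permutations whose entries can be given colours $1,\ldots,k$ so that,
for each $s$, the entries of colour $s$ form a member of $X_s$. Merges
of principal classes underlie the upper bound of Claesson,
Jel\'{\i}nek and Steingr\'{\i}msson~\cite{cjs} for $\av{1324}$, and
the theory of splittability of Jel\'{\i}nek and Valtr~\cite{jv}. Their
growth was studied by Albert, Pantone and Vatter~\cite{apv}.
Jel\'{\i}nek, Opler and Valtr~\cite{jov} showed that some of them are
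NP-complete to recognise, and so cannot be finitely based unless
$\mathrm{P}=\mathrm{NP}$.

The classical finite basis theorems for merges concern the
\emph{monotone} patterns $\iota_n=12\cdots n$ and $\delta_n=n\cdots21$.
The class $\av{\delta_{r+1}}$ consists of the unions of $r$ increasing
subsequences, and Stankova~\cite{stankova} showed that
$\av{21}\odot\av{12}=\av{2143,3412}$. More generally, K\'ezdy, Snevily
and Wang~\cite{ksw} proved that, for all $r$ and $s$, the permutations
which are unions of $r$ increasing and $s$ decreasing subsequences
form a finitely based class. Our first theorem says that there are no
other examples among principal classes.

\begin{thm}\label{thm-main}
Let $k\geq 2$, and let $\alpha^1,\ldots,\alpha^k$ be permutations of
length at least $2$. Then
$\av{\alpha^1}\odot\cdots\odot\av{\alpha^k}$ is finitely based if and
only if every $\alpha^s$ is monotone.
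\end{thm}

In the language of Ramsey theory, unless all the patterns are monotone
there are infinitely many minimal permutations in which every
$k$-colouring of the entries produces $\alpha^s$ in colour $s$ for
some $s$. A comparable statement for additive, subgraph-closed
properties of graphs is due to Berger~\cite{berger}.

Our second theorem answers completely, for merges, the question that
\cite{brignall} asks for wreath products.

\begin{thm}\label{thm-property}
Let $Y$ be a permutation class. Then $X\odot Y$ is finitely based for
every finitely based class $X$ if and only if $Y$ is finite or
contains all permutations.
\end{thm}

The proof of Theorem~\ref{thm-main} is an induction on the
substitution decomposition. We surround a gap with points that can
only be coloured by using up part of some pattern. The permutations
that fit in the gap then form a merge for shorter patterns, or a union
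of such merges, and a finite basis passes down to this class. The
induction stops in four situations, and for each we construct
arbitrarily long obstructions. Like the antichains of \cite{brignall},
these are chains anchored at both ends. The use of gadgets to transmit
a colour goes back to the signal senders of Burr, Erd\H{o}s and
Lov\'asz~\cite{bel}, and one of our chains is a staircase of the kind
used in~\cite{apv}.

\section{Colourings and Substitution Decomposition}

We identify a permutation with its plot, and a set of points with the
permutation that it forms. Two points are \emph{inverted} if one lies
above and to the left of the other. An \emph{interval} is a set of
points that is contiguous in both position and value, and a
permutation is \emph{simple} if it has no interval of size at least
two other than itself. The \emph{inflation}
$\sigma[\pi_1,\ldots,\pi_m]$ replaces the $j$th point of $\sigma$ by
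an interval forming $\pi_j$. We abbreviate $\sigma[\pi,\ldots,\pi]$ to
$\sigma[\pi]$, and write $\pi\oplus\rho=12[\pi,\rho]$ and
$\pi\ominus\rho=21[\pi,\rho]$.

\begin{prop}[Albert and Atkinson~\cite{aa}]\label{prop-skeleton}
Every permutation $\alpha$ of length at least $2$ is an inflation
$\sigma[\alpha_1,\ldots,\alpha_m]$ of a unique simple permutation
$\sigma$ of length $m\geq2$. If $m\geq 4$, then the $\alpha_j$ are
also unique.
\end{prop}

We call $\sigma$ the \emph{skeleton} of $\alpha$. If it is $12$, then
$\alpha$ is \emph{sum decomposable}, and if it is $21$, then $\alpha$
is \emph{skew decomposable}. Every permutation is uniquely a direct
sum of sum indecomposable \emph{sum components}, and \emph{skew
components} are defined likewise. If $m\geq4$, we call $\alpha$
\emph{strongly indecomposable}, and the $\alpha_j$ its \emph{blocks}.
In that case the first and last points of $\alpha$ are neither highest
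nor lowest.

\begin{lem}\label{lem-occurrence}
Let $\tau$ be simple, and suppose that an occurrence of $\alpha$ in
$\tau[\pi_1,\ldots,\pi_m]$ meets at least two of the $\pi_j$. Then the
skeleton of $\alpha$ is involved in $\tau$. If this skeleton equals
$\tau$, then the occurrence meets every $\pi_j$, and the intersections
express $\alpha$ as an inflation of $\tau$.
\end{lem}

\begin{proof}
The nonempty intersections express $\alpha$ as an inflation of some
$\theta\leq\tau$ with $|\theta|\geq2$, and $\alpha$ has the same
skeleton as $\theta$.
\end{proof}

Thus $\av{\alpha}$ is closed under $\oplus$ if $\alpha$ is sum
indecomposable, under $\ominus$ if $\alpha$ is skew indecomposable,
and under inflation if $\alpha$ is simple.

We use two symmetries, both of which respect merges, monotonicity and
finite bases. Reversal interchanges sums and skew sums. Rotation
through a half turn preserves each of them, but reverses the order of
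the components.

A \emph{descending bond} of $\pi$ is an interval forming $21$. Let
$r(\pi)$ be the least number of decreasing intervals into which $\pi$
can be partitioned. This is the length of the $\av{12}$-profile of
$\pi$ in the sense of~\cite{brignall}, and it equals $|\pi|$ minus the
number of descending bonds. Directly from the definition,
\begin{equation}\label{eq-profile}
\sigma\leq\pi \ \text{ implies } \ r(\sigma)\leq r(\pi),
\qquad\text{and}\qquad r(\pi[21])=r(\pi).
\end{equation}

Given a merge $Z=X_1\odot\cdots\odot X_k$, a \emph{colouring} of $\pi$
will always mean an assignment of colours witnessing that $\pi\in Z$.
When $k=2$, the first colour is red and the second is blue. If
$\alpha\notin X$ and $\beta\notin Y$, then
$\alpha[\beta]\notin X\odot Y$, as each copy of $\beta$ would need a
red point. Hence a merge of principal classes always has a basis
element. Note that $\av{1}$ contains only the empty permutation, so a
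pattern of length $1$ contributes nothing to a merge.

\begin{lem}\label{lem-monotone}
If $\alpha$ is not monotone, then $\av{\alpha}$ is not contained in
any merge of finitely many classes avoiding monotone patterns.
\end{lem}

\begin{proof}
If $\alpha$ involves $231$ or $312$, then $\av{\alpha}$ contains every
$\iota_n[\delta_n]$. Otherwise $\alpha$ involves $132$ or $213$, and
$\av{\alpha}$ contains every $\delta_n[\iota_n]$. These permutations
have $n^2$ points and no monotone subsequence longer than $n$.
\end{proof}

\section{Contexts}

A \emph{context} $C$ is a permutation with one distinguished point,
and $C[\pi]$ is the result of inflating that point by $\pi$. For a
class $Z$, we call $\{\pi \mid C[\pi]\in Z\}$ a \emph{section} of $Z$.

\begin{lem}\label{lem-section}
Every section of a finitely based class is finitely based.
\end{lem}

\begin{proof}
Let the basis elements of $Z$ have length at most $N$. If
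$C[\pi]\notin Z$, then $C[\pi]$ involves one of them, and this
occurrence uses at most $N$ points of $\pi$. These points already form
a permutation outside the section.
\end{proof}

Our sections will often be unions, and a union of infinitely based
classes can be finitely based. We therefore need a stronger property.
Call a class $M$ \emph{robust} if, for every $\kappa\in M$ and every
$N$, there is a permutation $\pi\notin M$ which involves $\kappa$ and
whose patterns of length at most $N$ all lie in $M$. A robust class is
not finitely based, and more is true.

\begin{lem}\label{lem-union}
If $M$ is robust and is not contained in the class $M'$, then
$M\cup M'$ is not finitely based.
\end{lem}

\begin{proof}
Apply the definition with $\kappa\in M\setminus M'$. The resulting
$\pi$ lies in neither class, while its patterns of length at most $N$
lie in $M$.
\end{proof}

Contexts will be assembled from basis elements of other merges. Let
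$T$ be a basis element of $\av{\gamma^1}\odot\cdots\odot\av{\gamma^k}$,
and let $t$ be a colour. Take a colouring of $T$ with its last point
removed, and give the last point colour $t$. We call this a
\emph{$t$-critical assignment}. Each colour $s\neq t$ avoids
$\gamma^s$, and every occurrence of $\gamma^t$ in colour $t$ ends at
the last point of $T$. In particular, colour $t$ contains no
occurrence of $\gamma^t$ that is followed by a further point.

For the next two lemmas, let
$Z=\av{\alpha^1}\odot\cdots\odot\av{\alpha^k}$. Replacing every
$\alpha^s$ by its last sum component gives a merge that we call a
\emph{corner class} of $Z$. There are four corner classes, the others
being defined by first sum components, first skew components and last
skew components. By symmetry it is enough to treat one of them.

\begin{lem}\label{lem-corner}
Every $\kappa\in Z$ is involved in some $\lambda\in Z$ such that, in
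every colouring of $\lambda$, each colour $s$ involves $\alpha^s$ with
its last sum component deleted. Consequently:
\begin{enumerate}
\item[(i)] each corner class of $Z$ is a section of $Z$;
\item[(ii)] if some corner class of $Z$ is not finitely based, then
$Z$ is robust.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha^s=\gamma^s_1\oplus\cdots\oplus\gamma^s_{n_s}$ in terms
of its sum components. The \emph{level} of a colouring is the vector
$\ell$ in which $\ell_s$ is the largest $j$ such that colour $s$
involves $\gamma^s_1\oplus\cdots\oplus\gamma^s_j$. Thus
$\ell_s\leq n_s-1$. For $\lambda\in Z$, let $\Lambda(\lambda)$ be the
set of integer vectors lying coordinatewise between the level of some
colouring of $\lambda$ and $(n_1-1,\ldots,n_k-1)$. Among the
$\lambda\in Z$ involving $\kappa$, choose one for which
$\Lambda(\lambda)$ is smallest.

Let $\ell$ be a minimal vector of $\Lambda(\lambda)$, and suppose that
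$\ell_t<n_t-1$ for some $t$. Take a basis element $T$ of the merge of
the classes $\av{\gamma^s_{\ell_s+1}}$. Combine a colouring of
$\lambda$ of level $\ell$ with a $t$-critical assignment of $T$. On
$\lambda\oplus T$, only the $t$th coordinate of the level increases,
and it does so by at most one. Hence $\lambda\oplus T\in Z$, and
clearly $\Lambda(\lambda\oplus T)\subseteq\Lambda(\lambda)$. A
colouring of $\lambda\oplus T$ of level at most $\ell$ would have
level exactly $\ell$ on $\lambda$. This is impossible, since some
colour $s$ involves $\gamma^s_{\ell_s+1}$ in $T$. So
$\ell\notin\Lambda(\lambda\oplus T)$, contrary to the choice of
$\lambda$. This proves the first assertion.

It follows that $\lambda\oplus\pi\in Z$ exactly when $\pi$ lies in the
merge of the classes $\av{\gamma^s_{n_s}}$, which gives (i). For (ii),
take $\lambda\oplus\pi$ with $\pi$ a basis element of this merge of
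length greater than $N$.
\end{proof}

The next lemma shortens only one pattern at a time, but we cannot
always dictate which one. Suppose that every $\alpha^s$ has length at
least $2$. Let $\tau$ be a shortest permutation among their skeletons,
let $m=|\tau|$, and let $S$ be the set of colours whose pattern has
skeleton $\tau$. For $s\in S$ write
$\alpha^s=\tau[\alpha^s_1,\ldots,\alpha^s_m]$, where if $m=2$ we take
$\alpha^s_1$ to be the first component of the sum or skew sum. Let
$M_s$ be the merge obtained from $Z$ by replacing $\alpha^s$ with
$\alpha^s_m$.

\begin{lem}\label{lem-slot}
There is a context $C$, whose distinguished point is its last point,
such that for every $\pi$:
\begin{enumerate}
\item[(i)] every colouring of $C[\pi]$ for $Z$ restricts to a
colouring of $\pi$ for some $M_s$ with $s\in S$;
\item[(ii)] for each $s\in S$, every colouring of $\pi$ for $M_s$
extends to a colouring of $C[\pi]$ for $Z$.
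\end{enumerate}
In particular, $\bigcup_{s\in S}M_s$ is a section of $Z$.
\end{lem}

\begin{proof}
Let $T_1$ be a basis element of the merge obtained from $Z$ by
replacing $\alpha^s$ with $\alpha^s_1$ for all $s\in S$. Next let
$1<j<m$. Then $m\geq4$, so all the patterns are strongly
indecomposable and $Z$ is closed under $\oplus$. For each $s\in S$,
take a basis element of the merge obtained from $Z$ by replacing
$\alpha^s$ with $\alpha^s_j$. It lies in $Z$, by an $s$-critical
assignment. Let $T_j\in Z$ be the direct sum of these permutations,
and put
\[
C[\pi]=\tau[T_1,\ldots,T_{m-1},\pi].
\]

In any colouring of $C[\pi]$, some colour $s\in S$ involves
$\alpha^s_1$ in $T_1$. The same colour involves $\alpha^s_j$ in $T_j$
for $1<j<m$, so it must avoid $\alpha^s_m$ in $\pi$. This proves (i).

For (ii), give $T_1$ an $s$-critical assignment and each other $T_j$
any colouring. Each colour $t$ then avoids $\alpha^t$ inside each of
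$T_1,\ldots,T_{m-1},\pi$. Suppose that an occurrence of $\alpha^t$ in
colour $t$ meets two of them. By Lemma~\ref{lem-occurrence} and the
choice of $\tau$, we have $t\in S$ and the occurrence meets all of
them. Its intersection with $T_1$ involves $\alpha^t_1$, so $t=s$.
This intersection is exactly $\alpha^s_1$: for $m\geq4$ by
Proposition~\ref{prop-skeleton}, and for $m=2$ because the assignment
is critical. The intersection with $\pi$ is therefore $\alpha^s_m$, a
contradiction.
\end{proof}

When the blue points must be increasing, there is a more direct way to
control colours: every copy of $21$ contains a red point.

\begin{lem}\label{lem-double}
Let $Z=\av{\alpha}\odot\av{21}$, and define $C$ and $\alpha'$ in one
of the following ways.
\begin{enumerate}
\item[(i)] The permutation $\alpha=\sigma[\alpha_1,\ldots,\alpha_m]$
is strongly indecomposable and $\alpha'=\alpha_i$ is one of its
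blocks. To form $C[\pi]$, replace $\alpha_i$ by $\pi$, and every other
block $\alpha_j$ by $\alpha_j[21]$.
\item[(ii)] The permutation $\alpha=\gamma\ominus\alpha'$ has first
two skew components $\gamma$ and $\gamma'$, not both of length $1$,
and $C[\pi]=\gamma[21]\ominus\pi$.
\end{enumerate}
In every colouring of $C[\pi]$, the red points of $\pi$ avoid
$\alpha'$. Conversely, any colouring of $\pi$ for
$\av{\alpha'}\odot\av{21}$ extends to $C[\pi]$ by making all other
points red. Thus $\av{\alpha'}\odot\av{21}$ is a section of $Z$.
\end{lem}

\begin{proof}
The first assertion holds because every copy of $21$ has a red point.
In (i), no descending bond meets two blocks, so $r(\alpha)>r(\alpha_j)$
and $\alpha_j[21]$ avoids $\alpha$ by \eqref{eq-profile}. The converse
now follows from Lemma~\ref{lem-occurrence}. In (ii), a descending
bond meeting both $\gamma$ and $\gamma'$ would force both to have
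length $1$. So $r(\gamma\ominus\gamma')>r(\gamma)$, and $\gamma[21]$
avoids $\gamma\ominus\gamma'$. A red occurrence of $\alpha$ would
therefore have all of $\alpha'$ in $\pi$.
\end{proof}

\section{Infinitely Based Examples}

We now treat the four situations in which the induction stops. Each
time we construct a permutation outside the merge that contains many
disjoint sets of points, the deletion of any one of which leaves a
member of the merge. If there are more than $N$ such sets, then every
pattern of length at most $N$ lies in the merge. As $N$ is arbitrary,
the basis is infinite.

\begin{prop}\label{prop-nobond}
If $\alpha$ is sum indecomposable, has length at least $2$ and has no
descending bond, then $\av{\alpha}\odot\av{21}$ is not finitely based.
\end{prop}

\begin{proof}
Take copies $H_1,\ldots,H_L$ of $\alpha$ and inflate every point by
$21$, except for the highest points of $H_1,\ldots,H_{L-1}$ and the
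lowest points of $H_2,\ldots,H_L$. Form $H_1\oplus\cdots\oplus H_L$,
and for each $i<L$ exchange the values of the highest point of $H_i$
and the lowest point of $H_{i+1}$, so that they become inverted.

In a colouring, the highest point of $H_1$ must be blue. Then the
lowest point of $H_2$ is red, so the highest point of $H_2$ is blue,
and so on. Finally $H_L$ contains a red $\alpha$, so there is no
colouring.

Now delete $H_j$. Colour blue the highest point of $H_i$ for $i<j$ and
the lowest point of $H_i$ for $i>j$, and make everything else red. The
blue points increase. The red points form a direct sum of permutations
that each have $r\leq|\alpha|-1<r(\alpha)$, so they avoid $\alpha$.
\end{proof}

\begin{exa}
For $\alpha=231$ and $L=3$, this construction gives
\[
4,3,6,2,1\mid 8,7,10,5\mid 12,11,14,13,9.
\]
The entries $6$ and $10$ are forced in turn to be blue, so $9$ is red
and the last five entries contain a red $231$.
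\end{exa}

The next two constructions use an inflated oscillation. For
$b,d\geq2$, the \emph{band} $W$ consists of intervals $U_1,\ldots,U_L$
forming $\delta_{d-1}$ and intervals $V_1,\ldots,V_L$ forming
$\delta_{b-1}$. Their orders by position and by value are,
respectively,
\[
U_1,U_2,V_1,U_3,V_2,\ldots,U_L,V_{L-1},V_L
\quad\text{and}\quad
V_1,U_1,V_2,U_2,\ldots,V_L,U_L.
\]
Two of these intervals are inverted exactly when they are consecutive
in the list $U_1,V_1,U_2,V_2,\ldots,U_L,V_L$. Consider colourings of
$W$ for $\av{\delta_b}\odot\av{\delta_d}$.
\begin{enumerate}
\item[(B1)] If $U_1$ is entirely blue, then every $V_i$ is entirely
red and every $U_i$ is entirely blue.
\item[(B2)] Delete some $U_j$ with $j>1$. For $i<j$, colour $U_i$ blue
and $V_i$ red. Colour the remaining intervals in the same way, except
that the last point of each receives the opposite colour. This is a
colouring.
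\end{enumerate}
Both statements follow from the fact that the maximal decreasing
subsequences of $W$ are the unions of two consecutive intervals in the
list.

\begin{prop}\label{prop-bond}
If $\alpha$ is strongly indecomposable and one of its blocks is
$\delta_b$ with $b\geq2$, then $\av{\alpha}\odot\av{21}$ is not
finitely based.
\end{prop}

\begin{proof}
Let $G$ be obtained from $\alpha\ominus\alpha$ by raising the highest
point $y$ of the second copy above all other points. In any colouring
of $G$ the first copy has a blue point, so the second copy is red
apart from $y$, and $y$ is blue. A colouring exists: make $y$ and one
point of the first copy blue, and use closure under $\ominus$. By
rotation, there is also a permutation $G'$ in the merge whose lowest
point $u$ is blue in every colouring.

Let $C$ be the context of Lemma~\ref{lem-double}(i) for the block
$\delta_b$. Take the band with $d=2$ and $L\geq3$, and let $W'$ be the
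band without $U_1$ and $V_L$. In $G\oplus C[W']\oplus G'$, raise $y$
to the height of the missing $U_1$, and lower $u$ to the height of the
missing $V_L$. Within $W'$, the point $y$ is now inverted with exactly
$V_1$, and $u$ with exactly $U_L$.

In a colouring, $y$ and $u$ are blue and the red points of $W'$ avoid
$\delta_b$. As in (B1), it follows that $U_L$ is blue. But $U_L$ is
inverted with $u$, so there is no colouring.

Now delete $U_j$, where $1<j<L$. Colour the rest of $W'$ by (B2), the
context red, and $G$ and $G'$ as above. The blue points increase. The
two displaced points are blue, so the red points form a direct sum of
three permutations avoiding $\alpha$.
\end{proof}

\begin{prop}\label{prop-layers}
If $\alpha=\delta_a\oplus\delta_b$ is not monotone and $d\geq2$, then
$Z=\av{\alpha}\odot\av{\delta_d}$ is robust.
\end{prop}

\begin{proof}
By rotation we may assume that $b\geq2$. Given $\kappa\in Z$, the
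version of Lemma~\ref{lem-corner} for skew sums provides
$\lambda\in Z$ which involves $\kappa$ and has a blue $\delta_{d-1}$
in every colouring.

Let $x$ be the last point of the band $W$. To $\lambda\oplus W$ add
two copies $A$ and $A'$ of $\delta_a\oplus\delta_{b-1}$, with $A$
below $\lambda$ and $A'$ below $A$. Position the two summands of $A$
immediately to the left and to the right of $U_1$. Position those of
$A'$ immediately to the left and to the right of $x$.

In a colouring, $A$ and $A'$ are red, since they lie below and to the
right of $\lambda$. Each point of $U_1$ forms $\alpha$ together with
$A$, and $x$ does so together with $A'$. Hence $U_1$ and $x$ are blue.
All of $W$ lies above and to the right of the first summand of $A$, so
the red points of $W$ avoid $\delta_b$. By (B1) the point $x$ is red,
a contradiction.

Now delete $U_j$, where $j>1$. Colour the rest of $W$ by (B2), make
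$A$ and $A'$ red, and use any colouring of $\lambda$. The blue points
form a direct sum of two permutations avoiding $\delta_d$. As $U_1$
and $x$ are blue, the red points form
\[
\bigl((\lambda_{\mathrm{red}}\ominus A)\oplus W_{\mathrm{red}}\bigr)
\ominus A'.
\]
The class $\av{\alpha}$ is closed under $\ominus$, so it contains
$\lambda_{\mathrm{red}}\ominus A$. Since $W_{\mathrm{red}}$ avoids
$\delta_b$, the expression in the outer brackets also avoids $\alpha$,
and hence so does the whole.
\end{proof}

The last construction is a staircase, and it needs a starting point
that will be supplied by Lemma~\ref{lem-slot}.

\begin{prop}\label{prop-staircase}
Let $\alpha$ and $\beta$ be strongly indecomposable, and let
$Z=\av{\alpha}\odot\av{\beta}$. Suppose that the last $|\alpha|-1$
points of $\Gamma\in Z$ form a copy $R_1$ of $\alpha$ with its highest
point deleted. Suppose also that $R_1$ is entirely red in some
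colouring of $\Gamma$, and that either
\begin{enumerate}
\item[(i)] $R_1$ is entirely red in every colouring of $\Gamma$, or
\item[(ii)] $\alpha=\beta$, and $R_1$ is monochromatic in every
colouring of $\Gamma$.
\end{enumerate}
Then $Z$ is not finitely based.
\end{prop}

\begin{proof}
Extend $\Gamma$ by sets $B_1,R_2,B_2,\ldots,B_{L-1},R_L$, in that
order. The set $B_i$ is a copy of $\beta$ with its last point deleted.
It is placed above all existing points, in the horizontal gap of $R_i$
left by the highest point of $\alpha$. The set $R_{i+1}$ is a copy of
$R_1$, except that $R_L$ is a copy of $\alpha$. It is placed to the
right of all existing points, in the vertical gap of $B_i$ left by the
last point of $\beta$.

In a colouring we may assume that $R_1$ is red, exchanging the colours
if necessary in case (ii). Each point of $B_i$ forms $\alpha$ together
with $R_i$, and each point of $R_{i+1}$ forms $\beta$ together with
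$B_i$. So the sets are alternately blue and red. Then $R_L$ is a red
$\alpha$, and there is no colouring.

Deleting $B_j$ leaves the direct sum of the part constructed before it
and the part constructed after it. As $Z$ is closed under $\oplus$, we
may colour these separately. In the first part, use a colouring of
$\Gamma$ with $R_1$ red, and make each $R_i$ red and each $B_i$ blue.
Each colour is then a direct sum of permutations avoiding the
appropriate pattern.

In the second part, make each $R_i$ red except for its first point
$p_i$, and each $B_i$ blue except for its lowest point $q_i$. Since
$\beta$ does not end with its lowest point, $q_i$ lies below
$R_{i+1}$. So the red points form the direct sum of the sets
$(R_i\setminus\{p_i\})\cup\{q_i\}$ and $R_L\setminus\{p_L\}$, each of
which is shorter than $\alpha$. Since $\alpha$ does not begin with its
highest point, $p_i$ lies to the left of $B_i$. So the blue points
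form the direct sum of $\{p_{j+1}\}$ and the sets
$(B_i\setminus\{q_i\})\cup\{p_{i+1}\}$, each of which is shorter than
$\beta$.
\end{proof}

\section{Merges of Principal Classes}

Call a list of patterns \emph{wild} if at least two of them have
length at least $2$ and at least one of them is not monotone. Other
lists are \emph{tame}. We apply the same words to a merge of principal
classes presented by such a list, and its \emph{size} is the total
length of the patterns.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If all the patterns are monotone, then the merge is finitely based by
the theorem of K\'ezdy, Snevily and Wang~\cite{ksw}. For the converse,
suppose that $Z$ is a finitely based wild merge of least size. None of
its patterns has length $1$. By minimality and
Lemmas~\ref{lem-section} and~\ref{lem-corner}(ii), every merge $M$ of
smaller size has the following properties.
\begin{enumerate}
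\item[(a)] If $M$ is a section of $Z$, then $M$ is tame.
\item[(b)] If $M$ has a wild corner class, then $M$ is robust. In
particular, this holds if $M$ is wild and its patterns are all sum
indecomposable, or all skew indecomposable.
\end{enumerate}

\medskip\noindent\emph{Reduction to two patterns.}
Suppose that $Z$ has at least three patterns. Since
$\av{\delta_a}\odot\av{\delta_b}=\av{\delta_{a+b-1}}$, minimality
shows that at most one of them is decreasing, and likewise at most one
is increasing. By reversal we may assume that at least two are sum
indecomposable. Any two sum indecomposable patterns of $Z$ include one
that is not monotone.

If some pattern were sum decomposable, then taking last sum components
would give a smaller wild corner class, contrary to (a) and
Lemma~\ref{lem-corner}(i). So all the patterns are sum indecomposable.
Now consider the section $\bigcup M_s$ of Lemma~\ref{lem-slot}. Each
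$M_s$ retains at least two of the original patterns, and so does the
corner class given by its last sum components. By (b), each $M_s$ is
robust. Discard members of the union until none is contained in the
union of the others. Lemma~\ref{lem-union} then shows that the section
is not finitely based, a contradiction.

Hence $Z=\av{\alpha}\odot\av{\beta}$. We label the patterns so that
$\alpha$ is not monotone, and so that $|\alpha|\geq|\beta|$ if $\beta$
is not monotone either. Then $\alpha$ is not properly involved in
$\beta$, and so
\begin{equation}\label{eq-label}
\av{\beta}\ \text{ does not properly contain }\ \av{\alpha}.
\end{equation}
By reversal we may assume that $\beta$ is sum indecomposable. For a
sum or skew decomposable permutation $\gamma$, let $\gamma^-$ denote
$\gamma$ with the first component of that sum or skew sum deleted. If
$|\gamma|\geq3$, then a rotation allows us to assume that
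$|\gamma^-|\geq2$.

\medskip\noindent\emph{Case 1: $\beta=21$.}
First suppose that $\alpha$ is sum decomposable. By
Lemma~\ref{lem-slot}, the class $\av{\alpha^-}\odot\av{21}$ is a
section, so $\alpha^-$ is monotone by (a). By rotation, deleting the
last sum component also leaves a monotone permutation. If $\alpha$ had
three or more sum components, it would therefore be increasing. So
$\alpha=\delta_a\oplus\delta_b$, contrary to
Proposition~\ref{prop-layers}.

Next suppose that $\alpha$ is skew decomposable. We claim that its
first two skew components do not both have length $1$. Otherwise
$\alpha^-$ is skew decomposable and not monotone, so
$M=\av{\alpha^-}\odot\av{21}$ is robust by (b). Also $\alpha\in M$:
colour blue one point of an increasing pair, leaving a red permutation
of the same length as $\alpha^-$ with fewer increasing pairs. By
Lemma~\ref{lem-slot}, the union $M\cup\av{\alpha}$ is a section, and
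this contradicts Lemma~\ref{lem-union}. The claim follows, so
Lemma~\ref{lem-double}(ii) and (a) show that $\alpha^-$ is monotone.
The same holds at the other end by rotation. As $\alpha$ is not
decreasing, we obtain $\alpha=\iota_a\ominus\iota_b$ with $a+b\geq3$.
This has no descending bond, contrary to
Proposition~\ref{prop-nobond}.

Finally, suppose that $\alpha$ is strongly indecomposable. By
Lemma~\ref{lem-double}(i) and (a), all its blocks are monotone. Either
some block is $\delta_b$ with $b\geq2$, or $\alpha$ has no descending
bond. These possibilities contradict Propositions~\ref{prop-bond}
and~\ref{prop-nobond}, respectively.

\medskip\noindent\emph{Case 2: $\beta$ is skew decomposable and
$|\beta|\geq3$.}
We may assume that $|\beta^-|\geq2$, so that
\[
M=\av{\alpha}\odot\av{\beta^-}
\]
is wild and properly contains $\av{\alpha}$. If $\alpha$ is skew
indecomposable, then $M$ is a section by Lemma~\ref{lem-slot},
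contrary to (a). So $\alpha$ is skew decomposable, and the lemma gives
the section $M\cup M'$, where
\[
M'=\av{\alpha^-}\odot\av{\beta}.
\]

By (a), $M'$ is not contained in $M$. If $M\subseteq M'$, then $M'$ is
a section and hence tame. Then either $M'=\av{\beta}$, contrary to
\eqref{eq-label}, or $\alpha^-$ and $\beta$ are both monotone,
contrary to Lemma~\ref{lem-monotone}. So $M$ and $M'$ are
incomparable, and by Lemma~\ref{lem-union} neither is robust.

Applying (b) to $M$, we see that $\beta^-$ is sum decomposable, and in
particular $\beta$ is not monotone. If $\alpha$ had three or more skew
components, then $M'$ would be wild with both patterns sum
indecomposable, and so robust. Thus $\alpha$ has exactly two skew
components $\alpha_1$ and $\alpha_2$, not both of length $1$. The
merges $\av{\alpha_i}\odot\av{\beta^-}$ for $i=1,2$ are corner classes
of $M$, so they are tame by (b). It follows that $\alpha_1$,
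$\alpha_2$ and $\beta^-$ are all increasing. But then $M$ is robust by
the reversal of Proposition~\ref{prop-layers}, a contradiction.

\medskip\noindent\emph{Case 3: $\beta$ is strongly indecomposable.}
Here $|\alpha|\geq|\beta|\geq4$. If $\alpha$ were sum or skew
decomposable, then we could assume $|\alpha^-|\geq2$, and
Lemma~\ref{lem-slot} would give the wild section
$\av{\alpha^-}\odot\av{\beta}$. So $\alpha$ is strongly indecomposable
too. Let $C$ be the context of Lemma~\ref{lem-slot}. In each of the
following two subcases we find a permutation $\Gamma$ satisfying the
hypotheses of Proposition~\ref{prop-staircase}, which gives the final
contradiction. We write $R$ for the red pattern with its highest point
deleted.

Suppose that the two skeletons differ. We no longer need
\eqref{eq-label}, so we may relabel the patterns to make blue the only
colour in $S$. The section is then $\av{\alpha}\odot\av{\beta_m}$,
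where $\beta_m$ is the last block of $\beta$, and so $\beta_m=1$ by
(a). By Lemma~\ref{lem-slot}, the permutation $\Gamma=C[R]$ has a
colouring, and $R$ is red in every colouring.

Suppose instead that the skeletons are equal. The section is
$M\cup M'$, where
\[
M=\av{\alpha}\odot\av{\beta_m}
\qquad\text{and}\qquad
M'=\av{\alpha_m}\odot\av{\beta},
\]
and $\alpha_m,\beta_m$ are the last blocks. Whenever $M\subseteq M'$,
the merge $M'$ is tame by (a), so $\alpha_m=1$ and $M'=\av{\beta}$. If
$\beta_m\neq1$, then $M$ is robust by (b), and Lemma~\ref{lem-union}
gives $M\subseteq M'$. As $M$ properly contains $\av{\alpha}$, this
contradicts \eqref{eq-label}. Hence $\beta_m=1$ and $M=\av{\alpha}$.

If $M\subseteq M'$, then $\alpha=\beta$ by \eqref{eq-label}. By
Lemma~\ref{lem-slot}, the set $R$ is monochromatic in every colouring
of $\Gamma=C[R]$, and red in some. Otherwise choose
$\kappa\in M\setminus M'$ and put $\Gamma=C[\kappa\oplus R]$. Then
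$\kappa\oplus R$ lies in $M$ but not in $M'$. By the same lemma,
$\Gamma$ has a colouring, and $\kappa\oplus R$ is red in every
colouring.
\end{proof}

\section{The Merge Finite Basis Property}

For Theorem~\ref{thm-property} we know almost nothing about $Y$, but
we are free to choose $X$. We take $X=\av{\alpha}$ for a permutation
$\alpha$ that is simple in a strong sense.

\begin{lem}\label{lem-grid}
For every $n\geq6$ there is a simple permutation of length $n^2$ which
involves $\delta_n$ and remains simple when any one point is deleted.
\end{lem}

\begin{proof}
Take as points the pairs $(i,j)$ with $1\leq i,j\leq n$. Order them
lexicographically by $(i,j)$ in position and by $(j,-i)$ in value.
Fixing $j$ gives a copy of $\delta_n$, and we call the points with a
fixed $i$ a column.

Delete at most one point, and let $I$ be an interval of size at least
two in what remains. It contains two points that are now consecutive
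in position. These are either of the form $(i,j)$ and $(i,j+1)$, or
their second coordinates differ by at least two. In both cases their
range of values meets every column of the original permutation. So $I$
meets every column with at most one exception. It therefore contains
all the remaining points of columns $3,\ldots,n-2$, and in particular
$(i,1)$ and $(i,n)$ for some $i$ with $3\leq i\leq n-2$. The values of
$(1,1)$, $(1,2)$, $(n,n-1)$ and $(n,n)$ lie between the values of
these two points. Hence $I$ contains the first and last remaining
points, and so contains all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-property}]
If $Y$ contains all permutations, then so does $X\odot Y$. Suppose
that the members of $Y$ have length less than $c$, and that the basis
elements of $X$ have length at most $N$. Given $\pi\notin X\odot Y$,
we use a standard search tree, whose nodes are sets of points of $\pi$
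and whose root is empty. At a node $B\in Y$, choose an occurrence of a
basis element of $X$ that is disjoint from $B$, and let the children
of $B$ be obtained by adding one of its points. The chosen occurrences
contain at most $N+N^2+\cdots+N^c$ points in all. These points have no
colouring, since otherwise we could descend the tree along blue points
and reach a blue set outside $Y$. So $X\odot Y$ is finitely based.

Now let $Y$ be infinite, and let $\beta\notin Y$. By the
Erd\H{o}s--Szekeres theorem and reversal, we may assume that $Y$
contains all increasing permutations. By Zorn's lemma these lie in a
subclass $Y_0$ of $Y$ that is maximal subject to being closed under
$\oplus$. Let $\gamma$ be a basis element of $Y_0$, so that
$|\gamma|\geq2$. The direct sums of members of $Y_0$ and copies of
$\gamma$ form a larger class closed under $\oplus$, so they do not all
lie in $Y$. Let $c\geq0$ be the largest integer such that all these
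sums with at most $c$ copies of $\gamma$ lie in $Y$. Then there is
$\omega\in Y_0$ such that
\begin{equation}\label{eq-overflow}
\omega\oplus\gamma\oplus\omega\oplus\cdots\oplus\gamma\oplus\omega
\notin Y
\end{equation}
when the sum has $c+1$ copies of $\gamma$. Take $\alpha$ from
Lemma~\ref{lem-grid} with $n>|\omega|+|\gamma|+|\beta|+1$, and put
$X=\av{\alpha}$.

Let $\Theta$ be the sum in \eqref{eq-overflow} with $c+L$ copies of
$\gamma$, and call the last $L$ copies $\gamma_1,\ldots,\gamma_L$.
Choose distinct points $x_i$ and $y_i$ in each $\gamma_i$. The points
$y_i$ and $x_{i+1}$ for $1\leq i<L$ are \emph{variables}, and all
other points of $\Theta$ are \emph{constants}. We modify $\Theta$ in
two ways.
\begin{enumerate}
\item[(i)] Inflate each constant by a copy of $\alpha$ in which all
points but one have been inflated by $\beta$. We identify the constant
with the uninflated point, and call the rest of the copy a
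\emph{gadget}.
\item[(ii)] For each $i<L$, add a gadget $J_i$ consisting of $\alpha$
without its first and highest points, with every remaining point
inflated by $\beta$. Place it in a thin horizontal strip around $y_i$
and a thin vertical strip around $x_{i+1}$, so that these variables
play the parts of the first and highest points of $\alpha$, and no
other point separates $J_i$.
\end{enumerate}

In a colouring for $X\odot Y$, every copy of $\beta$ has a red point.
So all constants are blue, and $y_i$ and $x_{i+1}$ are never both red.
By \eqref{eq-overflow}, no $\gamma_i$ is entirely blue. Hence $y_1$ is
red, $x_2$ is blue, $y_2$ is red, and so on, until $\gamma_L$ is
entirely blue. Thus there is no colouring.

Now delete $J_j$. Colour red all remaining gadgets, the points $y_i$
with $i\leq j$, and the points $x_i$ with $i>j$. The blue points form
a direct sum of members of $Y_0$ and $c$ copies of $\gamma$, which
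lies in $Y$. Suppose that there is a red occurrence of $\alpha$. If it
meets each gadget at most once, then $\alpha$ is a merge of a pattern
of $\Theta$ and an increasing sequence, which is impossible as
$\delta_n\leq\alpha$. So it meets some gadget $D$ at least twice. At
most one red point $v$ outside $D$ separates $D$, namely its red
variable if $D$ is some $J_i$. The occurrence remains simple on
deleting $v$, so it lies within $D$ together with $v$. But these
points are involved in $\alpha'[\beta]$, where $\alpha'$ is $\alpha$
with a point deleted. This avoids $\alpha$, because $\alpha$ is simple
and longer than both $\alpha'$ and $\beta$.

Deleting any one of $J_1,\ldots,J_{L-1}$ therefore leaves a member of
$X\odot Y$. As $L$ is arbitrary, $X\odot Y$ is not finitely based.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm-main} and~\ref{thm-property} do not settle the
finite basis problem for an arbitrary pair of finitely based classes.
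The induction relies on having one pattern for each colour, since this
is what makes the sections in Lemma~\ref{lem-slot} unions of merges of
principal classes. With larger bases there are further finitely based
merges. For example, any finitely based class may be merged with a
finite class.

Among classes closed under $\oplus$, however, we know of no finitely
based merge of two classes, neither containing every permutation,
other than the classes $\av{\delta_n}$. We close with two questions.

\begin{question}
Let $X$ and $Y$ be infinite classes closed under $\oplus$, neither of
which contains every permutation. If $X\odot Y$ is finitely based,
must it be $\av{\delta_n}$ for some $n$?
\end{question}

\begin{question}
Is there an algorithm which decides, from finite bases for $X$ and
$Y$, whether $X\odot Y$ is finitely based?
\end{question}

\end{document}
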